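\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\id}{id}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ol}{\overline}
\newcommand{\stacks}[1]{\cite[\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}]{Stacks}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{Theorem}

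\title[Essential finite generation over valuation rings]{Essential finite generation over valuation rings\\ in arbitrary transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knaf's conjecture, proved by Datta, uses the defect and the initial index to decide when a generically finite extension of valuation rings $V\subset W$ is essentially of finite type. We answer the same question with no hypothesis on the fraction fields. The answer comes from a finer result: up to localization, $W$ is generated by monomials in finitely many elements exactly when the extension of valued fields is finitely generated, Abhyankar and defectless. We extend both criteria to the local rings of normalizations of finite type $V$-algebras. We also determine the least number of generators of $W$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Noether, the normalization of a variety is again a variety. Over a valuation ring the corresponding statement already fails in relative dimension zero, where the failure is governed by ramification theory. We show in this paper that the same invariants govern it in every relative dimension, one point at a time.

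Let $L/K$ be a field extension, $\omega$ a valuation of $L$ and $\nu$ its restriction to $K$. Denote the valuation rings by
\[
(V,\fm_\nu,\kappa_\nu)\subset (W,\fm_\omega,\kappa_\omega),
\]
the value groups by $\Gamma_\nu\subset\Gamma_\omega$, and the Henselizations by $V^h\subset W^h$, with fraction fields $K^h\subset L^h$. The \emph{ramification index}, \emph{inertia index} and \emph{initial index} are
\[
e(\omega|\nu)=[\Gamma_\omega:\Gamma_\nu],\qquad f(\omega|\nu)=[\kappa_\omega:\kappa_\nu],\qquad
\epsilon(\omega|\nu)=\#\{\gamma\in\Gamma_{\omega,\geq 0}:\gamma<\Gamma_{\nu,>0}\}.
\]
When $L/K$ is finite, $\omega/\nu$ is called \emph{defectless} if $[L^h:K^h]=e(\omega|\nu)f(\omega|\nu)$. For finite $L/K$, Datta \cite[Thm.\ 1.2]{Dat21} proved that $W$ is essentially of finite type over $V$ if and only if $\omega/\nu$ is defectless and $\epsilon(\omega|\nu)=e(\omega|\nu)$, if and only if $W^h$ is a finite $V^h$-module. The first equivalence had been conjectured by Knaf.

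To remove the hypothesis on $L/K$ we need some terminology. Suppose $L/K$ is finitely generated. A \emph{standard system} for $\omega/\nu$ is a tuple $t=(x_1,\dots,x_r,y_1,\dots,y_s)$ in $L^\times$ such that the $x_i$ are units of $W$ lifting a transcendence basis of $\kappa_\omega/\kappa_\nu$, and the $\omega(y_j)$ give a basis of $(\Gamma_\omega/\Gamma_\nu)\otimes\mathbf Q$. Such a tuple is algebraically independent over $K$, and $\omega/\nu$ is \emph{Abhyankar} if it is a transcendence basis of $L/K$. We call an Abhyankar extension \emph{defectless} if $\omega$ is defectless over its restriction to $K(t)$ for some standard system $t$. It is known that the choice of $t$ is immaterial \cite{Ohm89,KNa14}, and this will also come out of our proofs.

\begin{Theorem}\label{thm:main}
Let $L/K$ be an arbitrary field extension, and let $\omega,\nu,V,W$ be as above. The following are equivalent.
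\begin{enumerate}
\item[(i)] $W$ is essentially of finite presentation over $V$.
\item[(ii)] $W$ is essentially of finite type over $V$.
\item[(iii)] $L/K$ is finitely generated, $\omega/\nu$ is Abhyankar and defectless, and the monoid $\Gamma_{\omega,\geq0}$ is generated by $\Gamma_{\nu,\geq0}$ and finitely many further elements.
\item[(iv)] $L/K$ is finitely generated, and one of the following holds:
\begin{enumerate}
\item[(a)] $\trdeg(\kappa_\omega/\kappa_\nu)=\trdeg(L/K)$, $\omega/\nu$ is defectless and $\epsilon(\omega|\nu)=e(\omega|\nu)$;
\item[(b)] $\nu$ is trivial, $\Gamma_\omega\cong\mathbf Z$ and $\trdeg(\kappa_\omega/K)=\trdeg(L/K)-1$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

We deduce Theorem \ref{thm:main} from a result that isolates the role of the defect. Let $R\supset V$ be a domain with fraction field $L$. For a subgroup $G\subset L^\times$, put
\[
R\langle G\rangle\coloneqq V[K^\times G\cap R].
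\]
We say $R$ is \emph{monomially finite} over $V$ if it is a localization of $R\langle G\rangle$ for some finitely generated $G$. Thus, up to localization, $R$ is generated by the Laurent monomials $cg_1^{\alpha_1}\cdots g_m^{\alpha_m}$, $c\in K$, that it contains, for a fixed finite list $g_1,\dots,g_m$. If $R$ is essentially of finite type, then it is monomially finite.

\begin{Theorem}\label{thm:monomial}
Let $L/K$ be an arbitrary field extension. Then $W$ is monomially finite over $V$ if and only if $L/K$ is finitely generated and $\omega/\nu$ is Abhyankar and defectless.
\end{Theorem}

When $L/K$ is finite, $W$ is a local ring of the integral closure of $V$ in $L$. One can therefore also read Knaf's conjecture as the case $A=V$ of a question about the integral closures of finite type $V$-algebras $A$. The local rings that arise are rarely valuation rings, but each is controlled by finitely many valuations.

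\begin{Theorem}\label{thm:normalization}
Let $A\supset V$ be a domain of finite type over $V$, let $L$ be a finite extension of $\Frac(A)$, and let $\widetilde A$ be the integral closure of $A$ in $L$. Let $R=\widetilde A_\fq$, where $\fq$ is a prime lying over $\fm_\nu$. Then $\fm_\nu R$ has finitely many minimal primes. The localizations of $R$ at these primes are the rings of valuations $\omega_1,\dots,\omega_s$ of $L$ that extend $\nu$ and satisfy $\trdeg(\kappa_{\omega_j}/\kappa_\nu)=\trdeg(L/K)$. Moreover:
\begin{enumerate}
\item $R$ is monomially finite over $V$ if and only if every $\omega_j/\nu$ is defectless.
\item $R$ is essentially of finite type over $V$ if and only if every $\omega_j/\nu$ is defectless and satisfies $\epsilon(\omega_j|\nu)=e(\omega_j|\nu)$.
\end{enumerate}
\end{Theorem}

Every normal local domain that dominates $V$ and is essentially of finite type over it occurs among these rings $R$. By localizing the base, the theorem also applies to primes in the other fibers, and over any Pr\"ufer domain. It does not extend to all normal local domains; see Example \ref{ex:fibers}.

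Our last theorem makes the finite presentation in Theorem \ref{thm:main} optimal. Write $V(x_1,\dots,x_n)$ for the localization of the polynomial ring $V[x_1,\dots,x_n]$ at the prime generated by $\fm_\nu$.

\begin{Theorem}\label{thm:generators}
Suppose $\nu$ is nontrivial and $W$ is essentially of finite type over $V$. Let $n=\trdeg(L/K)$, and assume $W\not\cong V(x_1,\dots,x_n)$ as a $V$-algebra. Then the least $m$ such that $W$ is a localization of a $V$-algebra with $m$ generators is
\[
m=\max\{n+1,\ \dim_{\kappa_\omega}(\Omega_{W/V}\otimes_W\kappa_\omega)\}.
\]
Furthermore, $W$ is the quotient of a local ring of $V[T_1,\dots,T_m]$ by a regular sequence of length $m-n$.
\end{Theorem}

We also determine when $W$ is of finite type over $V$ without localization (Proposition \ref{prop:finite-type}). Besides \cite{Dat21}, the closest earlier work is the following.
\begin{itemize}
\item For finite $L/K$, the necessity of Knaf's conditions is due to Knaf \cite[Thm.\ 4.1]{CN19}. Cases of the converse were proved in \cite{CN19,Cut19,Cut20}. The link between $\epsilon=e$ and finite generation of value semigroups and graded rings appears in \cite{CN19,Cut19}.
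\item Kuhlmann and Novacoski \cite{KN14} studied generators and the finite type property for inertial extensions. For simple algebraic extensions, generators and relations built from key polynomials are given in \cite{Nov24,NS25}.
\item The Grauert--Remmert finiteness theorem \cite[\S6.4]{BGR84} leads to finiteness of normalizations over suitable valuation rings; see \cite{Tem10}. Lyu \cite{Lyu25} proved that if the integral closure of a Pr\"ufer domain is finite in \emph{every} finite extension, then the same holds for all finite type domains over it. Theorem \ref{thm:normalization} assumes nothing about $V$ and treats a single point of a single normalization.
\item Lyu \cite[Lem.\ 3.2.1]{Lyu26} showed that a normal local ring dominating $V$, essentially of finite type and with zero-dimensional closed fiber, is a valuation ring. His proof uses the passage to $V(x_1,\dots,x_n)$ that we use for Theorem \ref{thm:main}.
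\end{itemize}

Generators are produced by a version for modules of Datta's descent from the Henselization. In the other direction, we bound the defect by passing to the algebraic closure of $K$. There the monomials can be rescaled to units, so that infinitely many of them fit inside one algebra of finite type. For Theorem \ref{thm:normalization} we follow \cite{Lyu25} in reducing to a polynomial ring and comparing its generic fiber with its Gauss valuation ring. What has to be added is a way to discard the components of the closed fiber that miss $\fq$, and a finiteness statement for modules that are not finitely generated.

Section \ref{sec:conventions} lists the facts that we quote. Section \ref{sec:henselization} contains the descent lemma and the bound on the defect, from which Theorems \ref{thm:main} and \ref{thm:monomial} are deduced in Section \ref{sec:proof-main}. Section \ref{sec:polynomial} studies integral closures of polynomial rings. Theorems \ref{thm:normalization} and \ref{thm:generators} are proved in Sections \ref{sec:proof-normalization} and \ref{sec:proof-generators}.

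\section{Conventions and standard facts}\label{sec:conventions}

Rings are commutative and need not be noetherian. Valuations are additive and may be trivial. An algebra is \emph{essentially of finite type} (resp.\ \emph{presentation}) if it is a localization of an algebra of finite type (resp.\ presentation). If a domain is a localization of a subring, then it is a localization of every intermediate ring. In particular, the group $G$ in the definition of monomial finiteness can always be enlarged.

Torsion-free $V$-modules are flat, and finitely generated ones are free \cite[Chap.\ VI, \S3.6, Lem.\ 1]{Bou98}. We use the following known results.

\begin{Lemma}\label{lem:facts}
Let $A$ be a finite type algebra over the valuation ring $V$.
\begin{enumerate}
\item A finite $A$-module that is $V$-flat is finitely presented over $A$. If $A$ is $V$-flat, it is a finitely presented $V$-algebra \textup{(\cite{RG71}, \stacks{053E})}.
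\item If $A$ is a domain containing $V$, every nonempty fiber of $\Spec(A)\to\Spec(V)$ is equidimensional of dimension $\trdeg(\Frac(A)/K)$ \stacks{00QK}.
\item Suppose $A$ is $V$-flat, $\fp$ lies over $\fm_\nu$, and $y\in A_\fp$ is a nonzerodivisor on $A_\fp/\fm_\nu A_\fp$. Then $y$ is a nonzerodivisor on $A_\fp$ and $A_\fp/yA_\fp$ is $V$-flat \textup{(part (1) and \stacks{046Z})}.
\item If $V$ is Henselian, $\fp$ lies over $\fm_\nu$ and $A_\fp/\fm_\nu A_\fp$ is finite over $\kappa_\nu$, then $A_\fp$ is finite over $V$ \stacks{04GG}.
\end{enumerate}
\end{Lemma}

If $t$ is a standard system, the value of a Laurent polynomial in $t$ over $K$ is the least value of its terms \cite[Chap.\ VI, \S10.3]{Bou98}.

Suppose $L/K$ is finite, and let $B$ be the integral closure of $V$ in $L$. The localizations of $B$ at its maximal ideals are the finitely many valuation rings $W_1,\dots,W_r$ of $L$ dominating $V$ \cite[Chap.\ VI, \S8.6, Prop.\ 6]{Bou98}. By \cite[Prop.\ 3.6]{Dat21},
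\[
B\otimes_VV^h\cong W_1^h\times\dots\times W_r^h,
\]
so $L^h$ is a direct factor of $L\otimes_KK^h$. Henselization preserves value groups and residue fields, and $[L^h:K^h]\geq e(\omega|\nu)f(\omega|\nu)$.

\begin{Notation}\label{not:monoid}
Given a finitely generated subgroup $G\subset L^\times$, let $M=K^\times G\cap W$. Write $M^0$ for the group of elements of $M$ of value zero, and $M^+=M\setminus M^0$. The group $M^0/V^\times$ embeds in $K^\times G/K^\times$, so it is finitely generated.
\end{Notation}

\section{Henselization, base change and the defect}\label{sec:henselization}

We begin with a criterion that checks generation after Henselization. The idea of descending from $W^h$ is Datta's.

\begin{Lemma}\label{lem:descent}
Suppose $L/K$ is finite, and let $B$ be the integral closure of $V$ in $L$. Let $b\in B$ be a unit of $W$ and a nonunit of every other valuation ring of $L$ dominating $V$. Put $C=V[b]$ and $\fp=\fm_\omega\cap C$. If $N\subset W$ is a $C$-submodule that spans $W^h$ over $V^h$, then $N_\fp=W$.
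\end{Lemma}

Such an element $b$ exists by the Chinese Remainder Theorem.

\begin{proof}
The only prime of $B$ over the maximal ideal $\fp$ is $\fm_\omega\cap B$, because the other maximal ideals contain $b$. Hence $B_\fp=W$. The finite $V^h$-algebra $C\otimes_VV^h$ is a product of local rings and has the same closed fiber as $C$. Let $C_1$ be the factor corresponding to $\fp$. The map $C_\fp\to C_1$ is flat and local, hence faithfully flat.

The ring $W\otimes_CC_1=B\otimes_CC_1$ is the product of those local factors of $B\otimes_VV^h$ whose maximal ideals lie over $\fp$. It therefore equals $W^h$. By hypothesis $N\otimes_CC_1\to W^h$ is surjective. So $(W/N)\otimes_CC_1=0$, and faithful flatness gives $(W/N)_\fp=0$.
\end{proof}

\begin{Lemma}\label{lem:basis}
Suppose $L/K$ is finite and $\omega/\nu$ is defectless. There are $b_1,\dots,b_l\in L^\times$ such that
\[
W^h=\bigoplus_{i=1}^l\,(K^hb_i\cap W^h).
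\]
This remains true if all the $b_i$ are multiplied by the same unit of $W$.
\end{Lemma}

\begin{proof}
Take the products $uy$, where $u$ runs over lifts of a basis of $\kappa_\omega/\kappa_\nu$ and $y$ runs over elements whose values represent the cosets of $\Gamma_\nu$ in $\Gamma_\omega$. As in the proof of the fundamental inequality \cite[Chap.\ VI, \S8.1, Lem.\ 2]{Bou98}, these elements $b_i$ satisfy $\omega(\sum c_ib_i)=\min\omega(c_ib_i)$ for $c_i\in K^h$. Since $\omega/\nu$ is defectless, they form a basis of $L^h/K^h$. Both assertions follow.
\end{proof}

The next result goes in the opposite direction. We do not assume in it that $L/K$ is algebraic.

\begin{Proposition}\label{prop:defect}
Suppose $\Gamma_\omega/\Gamma_\nu$ is torsion and $\kappa_\omega/\kappa_\nu$ is algebraic. If $W$ is monomially finite over $V$, then $L/K$ is finite and $\omega/\nu$ is defectless.
\end{Proposition}

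\begin{proof}
Let $W$ be a localization of $W\langle G\rangle$ with $G$ finitely generated, and use Notation \ref{not:monoid}. Then $L=K(G)$ is finitely generated over $K$. As $M^0/V^\times$ is finitely generated, $W/M^+W$ is essentially of finite type over $\kappa_\nu$. Therefore $f\coloneqq f(\omega|\nu)$ is finite, and $\fm_\omega/M^+W$ is a finitely generated ideal. After adding nonzero lifts of its generators to $G$, we may assume that
\begin{equation}\label{eq:max-ideal}
\fm_\omega=M^+W.
\end{equation}
The index $e'\coloneqq[\Gamma_\nu+\omega(G):\Gamma_\nu]$ is finite. Put $\Sigma=W\langle G\rangle\setminus\fm_\omega$, so that $W=\Sigma^{-1}W\langle G\rangle$.

Extend $\omega$ to an algebraic closure $\ol L$ of $L$. Let $\ol K\subset\ol L$ be the algebraic closure of $K$, with valuation ring $(\ol V,\ol\fm,\ol\kappa)$. This ring is Henselian, and its value group contains $\Gamma_\omega$. Choose generators $g_1,\dots,g_m$ of $G$ and $a_i\in\ol K$ with $\omega(a_i)=\omega(g_i)$. Inside $L\otimes_K\ol K$ define
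\[
z_i=g_i\otimes a_i^{-1},\qquad C=\ol V[z_1^{\pm1},\dots,z_m^{\pm1}].
\]
For $c\in K^\times$ and $\alpha\in\mathbf Z^m$ we have $cg^\alpha\otimes1=(ca^\alpha)z^\alpha$ and $\omega(ca^\alpha)=\omega(cg^\alpha)$. Hence $W\langle G\rangle\subset C$ and $M^+\subset\ol\fm C$. The ring $C'=\Sigma^{-1}C$ thus contains $W$, and $\fm_\omega C'\subset\ol\fm C'$ by \eqref{eq:max-ideal}. Since $KW=L$, we also have $C'\otimes_{\ol V}\ol K=L\otimes_K\ol K$.

If $\omega(g^\alpha)=\nu(c)$ with $c\in K^\times$, then $z^\alpha=(g^\alpha/c)\otimes(c/a^\alpha)$ lies in the image of $W\otimes_V\ol V$. So $C'$ is generated as a $W\otimes_V\ol V$-module by $e'$ of the monomials $z^\alpha$. Consequently $C'/\ol\fm C'$ has $e'$ generators over $\kappa_\omega\otimes_{\kappa_\nu}\ol\kappa$, and
\[
\dim_{\ol\kappa}C'/\ol\fm C'\leq e'f.
\]
Let $\fq_1,\dots,\fq_u$ be the primes of $C$ that contain $\ol\fm$ and miss $\Sigma$. Then $C'/\ol\fm C'=\prod_iC_{\fq_i}/\ol\fm C_{\fq_i}$. By Lemma \ref{lem:facts}(4), each $C_{\fq_i}$ is finite over $\ol V$. Being torsion-free, it is free. Hence the rings $D_i=C_{\fq_i}\otimes_{\ol V}\ol K$ are nonzero localizations of $L\otimes_K\ol K$ with
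\begin{equation}\label{eq:rank}
\sum_{i=1}^u\dim_{\ol K}D_i\leq e'f.
\end{equation}

The multiplication map $L\otimes_K\ol K\to\ol L$ sends the $z_i$ and the elements of $\Sigma$ to elements of value zero. It therefore maps $C'$ into the valuation ring of $\ol L$, which shows that $u\geq1$. Now $L$ embeds in the finite $\ol K$-algebra $D_1$. Thus $L/K$ is algebraic, hence finite, and $\ol L=\ol K$.

View $K^h\subset L^h$ as valued subfields of $\ol K$. The ring $L^h\otimes_{K^h}\ol K$ is a direct factor of the artinian ring $L\otimes_K\ol K$. Its primes are the kernels of the maps $\sigma\otimes\id$, where $\sigma\colon L^h\to\ol K$ is a $K^h$-embedding. Each $\sigma$ preserves values because $K^h$ is Henselian. So $\sigma\otimes\id$ maps $C'$ into $\ol V$, and the preimage of $\ol\fm$ in $C$ is some $\fq_i$. The kernel of $\sigma\otimes\id$ then survives in the localization $D_i$. Thus every local factor of $L^h\otimes_{K^h}\ol K$ is a local factor of some $D_i$, and \eqref{eq:rank} gives
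\[
[L^h:K^h]\leq e'f\leq e(\omega|\nu)f(\omega|\nu).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:monomial}}\label{sec:proof-main}

\begin{proof}[Proof of Theorem \ref{thm:monomial}]
Both conditions imply that $L/K$ is finitely generated, so we assume this. Let $t$ be a standard system, $F=K(t)$ and $U=W\cap F$.

Suppose $W$ is monomially finite over $V$. Then it is monomially finite over $U$, with the same group. Proposition \ref{prop:defect} applies to $U\subset W$ and shows that $L/F$ is finite and that $\omega$ is defectless over $\omega|_F$. Note that this holds for every choice of $t$.

Conversely, suppose $t$ is such that $L/F$ is finite and $\omega$ is defectless over $\omega|_F$. Let $H\subset F^\times$ be the group generated by the entries of $t$. Write an element of $U$ as a quotient of polynomials in $t$, and divide both by a term of least value in the denominator. This shows that $U$ is a localization of $U\langle H\rangle$. Moreover, $\omega(F^\times)=\omega(K^\times H)$.

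For the extension $U\subset W$, choose $b$ as in Lemma \ref{lem:descent} and $b_1,\dots,b_l$ as in Lemma \ref{lem:basis}. Let $G$ be generated by $H$, $b$ and the $b_i$. Let $N$ be the localization of $W\langle G\rangle$ at the contraction of $\fm_\omega$. Then $U[b]\subset N\subset W$. A nonzero element of $F^hb_i\cap W^h$ has the form $u\cdot chb_i$, where $u$ is a unit of $U^h$, $c\in K^\times$ and $h\in H$. Here $chb_i\in K^\times G\cap W\subset N$. So $N$ spans $W^h$ over $U^h$, and Lemma \ref{lem:descent} gives $N=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A finite type subalgebra of $W$ is $V$-flat, so (i) $\Leftrightarrow$ (ii) by Lemma \ref{lem:facts}(1).

(ii) $\Rightarrow$ (iv). By Theorem \ref{thm:monomial}, $L/K$ is finitely generated and $\omega/\nu$ is Abhyankar and defectless. If $\nu$ is trivial, then $W$ is noetherian. It is thus a field or a discrete valuation ring, and we get (a) or (b) respectively.

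Assume $\nu$ is nontrivial. The ring $W/\fm_\nu W$ is noetherian and its ideals are totally ordered, so its maximal ideal is generated by the image of some $y\in\fm_\omega$. Suppose this image is not nilpotent. By Krull's intersection theorem, every nonzero element of $W/\fm_\nu W$ is a unit times a power of $y$, so $y$ is a nonzerodivisor on $W/\fm_\nu W$. Then $W/yW$ is $V$-flat by Lemma \ref{lem:facts}(3). On the other hand, $y\notin\fm_\nu W$ forces $\fm_\nu\subset yW$. So the nonzero flat module $W/yW$ is killed by $\fm_\nu\neq0$, which is impossible.

Thus $W$ is the local ring at a generic point of the closed fiber of a finite type $V$-domain. Lemma \ref{lem:facts}(2) gives $\trdeg(\kappa_\omega/\kappa_\nu)=\trdeg(L/K)$. A standard system $x$ then consists of units, and $W\cap K(x)=V(x)$ has value group $\Gamma_\nu$. Since $W$ is essentially of finite type over $V(x)$, the finite case \cite[Thm.\ 1.2]{Dat21} gives $\epsilon(\omega|\nu)=e(\omega|\nu)$.

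(iv) $\Rightarrow$ (iii). In case (a), $\omega/\nu$ is Abhyankar and $e=e(\omega|\nu)\leq[L:K(x)]$ is finite. Let $\gamma_1,\dots,\gamma_e$ be the elements of $\Gamma_{\omega,\geq0}$ below $\Gamma_{\nu,>0}$. They are distinct modulo $\Gamma_\nu$, so they represent all cosets. If $\gamma=\gamma_i+\delta\geq0$ with $\delta\in\Gamma_\nu$, then $-\delta\leq\gamma_i$, and hence $\delta\geq0$. So the $\gamma_i$ and $\Gamma_{\nu,\geq0}$ generate $\Gamma_{\omega,\geq0}$.

In case (b) the monoid is $\mathbf N$. Take a standard system $(x,y)$ with $\omega(y)>0$. Then $W\cap K(x,y)=K(x)[y]_{(y)}$, and the integral closure of this ring in $L$ is finite by Noether's theorem. So $W$ is essentially of finite type over $K$, and Theorem \ref{thm:monomial} gives the rest of (iii).

(iii) $\Rightarrow$ (ii). By Theorem \ref{thm:monomial}, $W$ is a localization of $W\langle G\rangle$ with $G$ finitely generated. We may assume that $G$ contains elements $y_1,\dots,y_m\in W$ whose values generate $\Gamma_{\omega,\geq0}$ together with $\Gamma_{\nu,\geq0}$. In Notation \ref{not:monoid}, every element of $M$ then equals $cy^\alpha u$ with $c\in V$, $\alpha\in\mathbf N^m$ and $u\in M^0$. As $M^0/V^\times$ is finitely generated, $W\langle G\rangle$ is of finite type over $V$.
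\end{proof}

\section{Integral closures of polynomial rings}\label{sec:polynomial}

\begin{Notation}\label{not:polynomial}
Let $P=V[x]=V[x_1,\dots,x_n]$, $F=K(x)$ and $U=V(x)$. Then $U$ is the ring of the Gauss valuation of $F$, which has value group $\Gamma_\nu$. Its primes correspond to the ideals $\fm'P$ with $\fm'\in\Spec(V)$. Let $B$ be the integral closure of $P$ in a finite extension $L$ of $F$. The localizations
\[
B_K=B\otimes_VK,\qquad B_U=B\otimes_PU
\]
are the integral closures of $K[x]$ and $U$ in $L$, and $B_K$ is finite over $K[x]$. Let $\fp_1,\dots,\fp_r$ be the primes of $B$ over $\fm_\nu P$. The rings $W_j=B_{\fp_j}$ belong to the extensions $\omega_1,\dots,\omega_r$ of the Gauss valuation, which we take with values in $\Gamma_\nu\otimes\mathbf Q$. Put $w=\min_j\omega_j$. Since $P=K[x]\cap U$, a look at minimal polynomials over $F$ gives
\begin{equation}\label{eq:intersection}
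B=B_K\cap B_U=\{b\in B_K:w(b)\geq0\}.
\end{equation}
\end{Notation}

The first two lemmas show that a local ring of $B$ depends only on the $\fp_j$ that it sees.

\begin{Lemma}\label{lem:branches}
The minimal primes of $\fm_\nu B$ are $\fp_1,\dots,\fp_r$. If $\fq\in\Spec(B)$ lies over $\fm_\nu$, then the maximal ideals of $B_\fq\otimes_PU$ correspond to those $\fp_j$ that are contained in $\fq$.
\end{Lemma}

\begin{proof}
Let $\fr\subset\fq$ be a prime with $\fr\cap P\subset\fm_\nu P$, say $\fr\cap P=\fm'P$. The domain $B/\fr$ is integral over the normal domain $(V/\fm')[x]$. By Going-Down there is a $j$ with $\fr\subset\fp_j\subset\fq$. As the $\fp_j$ are pairwise incomparable, this proves the second assertion. The case $\fr=0$ proves the first.
\end{proof}

\begin{Lemma}\label{lem:patching}
Let $C\subset B$ be a $P$-subalgebra, $\Sigma\subset C\setminus\{0\}$ a multiplicative set and $N\subset B$ a $C$-submodule. Suppose $(B/N)_{\fp\cap C}=0$ for every prime $\fp$ of $B$ that corresponds to a maximal ideal of $\Sigma^{-1}B_U$. Then
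\[
\Sigma^{-1}B=\Sigma^{-1}(B_K\cap UN).
\]
\end{Lemma}

\begin{proof}
By integrality, every maximal ideal of $\Sigma^{-1}C\otimes_PU$ is contracted from a maximal ideal of $\Sigma^{-1}B_U$. Hence $\Sigma^{-1}(B/N)\otimes_PU=0$, that is, $\Sigma^{-1}(UN)=\Sigma^{-1}B_U$. Localization commutes with finite intersections, so the claim follows from \eqref{eq:intersection}.
\end{proof}

We next control the intersection $B_K\cap UN$. The following lemma plays the role that dualizing modules play in \cite{Lyu25}.

\begin{Lemma}\label{lem:lattice}
Let $H$ be a finite $K[x]$-submodule and $\Lambda$ a finite $U$-submodule of an $F$-vector space. Then $H\cap\Lambda$ is a finite $P$-module.
\end{Lemma}

\begin{proof}
Since $K[x]$ is noetherian, we may replace $H$ by $H\cap F\Lambda$. As $\Lambda$ is free, we may then assume $\Lambda=U^m$ and $H\subset F^m$. Choose a nonzero $g\in K[x]$ with $gH\subset K[x]^m$, and scale it to be a unit of $U$. Then
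\[
g(H\cap\Lambda)=gH\cap P^m=\ker\big(P^m\to K[x]^m/gH\big).
\]
The image of this map is a finite $P$-module without $V$-torsion. It is finitely presented by Lemma \ref{lem:facts}(1), so the kernel is finitely generated.
\end{proof}

For a finite set $E\subset B_K\setminus\{0\}$, define
\[
B(E)\coloneqq\sum_{b\in E}P\cdot(Kb\cap B)\subset B.
\]
By \eqref{eq:intersection}, $Kb\cap B=\{cb:c\in K,\ \nu(c)+w(b)\geq0\}$. This need not be finitely generated when $w(b)\notin\Gamma_\nu$, so Lemma \ref{lem:lattice} does not apply directly to $U\cdot B(E)$.

\begin{Proposition}\label{prop:saturation}
For every finite $E\subset B_K\setminus\{0\}$ there is a finite $E'\subset B_K\setminus\{0\}$ with $B_K\cap U\cdot B(E)\subset B(E')$.
\end{Proposition}

\begin{proof}
Let $\Gamma'$ be the group generated by $\Gamma_\nu$ and $w(E)$. Filter $\Gamma'/\Gamma_\nu$ with quotients of prime order, and adjoin a suitable radical at each step. This gives a valued extension $(K',\nu')$ of $K$ with value group $\Gamma'$ and degree $q=[\Gamma':\Gamma_\nu]$. Define $V',P',F',U'$ accordingly, and write $\nu'$ also for the Gauss valuation of $F'$. Choose $\beta_1=1,\beta_2,\dots,\beta_q\in K'$ whose values represent the cosets of $\Gamma_\nu$. They form a basis of both $K'/K$ and $F'/F$, and
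\begin{equation}\label{eq:orthogonal}
\nu'\Big(\sum f_i\beta_i\Big)=\min_i\nu'(f_i\beta_i)\qquad(f_i\in F).
\end{equation}
In $L\otimes_KK'=L\otimes_FF'$ consider
\[
\Lambda^\circ=\Big\{\sum y_i\otimes\beta_i:\ w(y_i)+\nu'(\beta_i)\geq0\text{ for all }i\Big\}.
\]
By \eqref{eq:orthogonal}, $\Lambda^\circ$ is the additive span of the tensors $y\otimes f$ with $y\in L$, $f\in F'$ and $w(y)+\nu'(f)\geq0$. In particular it is a $U'$-module.

For $b\in E$ choose $a_b\in K'$ with $\nu'(a_b)=-w(b)$, and put $\Lambda=\sum_{b\in E}U'(b\otimes a_b)$. Then
\[
U\cdot B(E)\subset\Lambda\subset\Lambda^\circ.
\]
By Lemma \ref{lem:lattice} over $V'$, the $P'$-module $(B_K\otimes_KK')\cap\Lambda$ has finitely many generators $z_l=\sum_iy_{li}\otimes\beta_i$. Here $y_{li}\in B_K$ and $w(y_{li})+\nu'(\beta_i)\geq0$. Let $E'$ be the set of nonzero $y_{li}$.

Let $\pi\colon K'\to K$ take the coefficient of $\beta_1$. By \eqref{eq:orthogonal}, $\nu(\pi(a))\geq\nu'(a)$ for all $a\in K'$. Given $y\in B_K\cap U\cdot B(E)$, write $y\otimes1=\sum_{l,\alpha}a_{l\alpha}x^\alpha z_l$ with $a_{l\alpha}\in V'$. Applying $\id\otimes\pi$ yields
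\[
y=\sum_{l,\alpha,i}x^\alpha\,\pi(a_{l\alpha}\beta_i)\,y_{li}.
\]
Each $\pi(a_{l\alpha}\beta_i)y_{li}$ has $w\geq0$, so it lies in $Ky_{li}\cap B$. Thus $y\in B(E')$.
\end{proof}

Finally, we record the reduction to polynomial rings, which is the one used in \cite{Lyu25}.

\begin{Lemma}\label{lem:reduction}
Let $A,L,\widetilde A$ be as in Theorem \ref{thm:normalization}, let $n=\trdeg(L/K)$, and let $\fp\in\Spec(A)$. There are $g\in A\setminus\fp$, a polynomial subring $P=V[x_1,\dots,x_n]\subset A[1/g]$, and an element $h$ of the integral closure $B$ of $P$ in $L$ such that $\widetilde A[1/g]=B[1/h]$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:facts}(2), the fiber through $\fp$ has dimension $n$ at $\fp$. After inverting an element outside $\fp$, there is a quasi-finite map $P\to A$ \stacks{00QE}. It is injective because $\dim(A\otimes_VK)=n$. Let $A'$ be the integral closure of $P$ in $A$. Zariski's Main Theorem \stacks{00Q9} gives $h\in A'\setminus\fp$ with $A'[1/h]=A[1/h]$. Now take integral closures in $L$.
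\end{proof}

\section{Proof of Theorem \ref{thm:normalization}}\label{sec:proof-normalization}

\begin{proof}
By Lemma \ref{lem:reduction} we may use Notation \ref{not:polynomial} and assume $R=B_\fq$. Number the primes so that $\fp_j\subset\fq$ exactly when $j\leq s$. Lemma \ref{lem:branches} identifies these with the minimal primes of $\fm_\nu R$. Each $\kappa_{\omega_j}$ is finite over $\kappa_\nu(x)$, so the preliminary assertions hold.

If $R$ is monomially finite, or essentially of finite type, then so are its localizations $W_1,\dots,W_s$. Hence the conditions in (1) and (2) are necessary by Theorems \ref{thm:monomial} and \ref{thm:main}.

For sufficiency, note that only finitely many primes of $B$ lie over $\fq\cap P$ \cite[Chap.\ V, \S2.3, Cor.\ 2]{Bou98}, and that they are pairwise incomparable. Choose a finite $P$-subalgebra $C\subset B$ that contains
\begin{itemize}
\item an element of $\fq'\setminus\fq$ for each prime $\fq'\neq\fq$ over $\fq\cap P$;
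\item for each $j\leq s$, an element $\theta_j\notin\fp_j$ that lies in $\fp_i$ for all $i\neq j$, $1\leq i\leq r$.
\end{itemize}
Put $\Sigma=C\setminus\fq$. Since $\fq$ is the only prime of $B$ over $\fq\cap C$, we have $R=\Sigma^{-1}B$. These properties persist when $C$ is enlarged. By Lemmas \ref{lem:branches} and \ref{lem:patching}, for any $C$-submodule $N\subset B$,
\begin{equation}\label{eq:criterion}
(B/N)_{\fp_j\cap C}=0\ \text{ for all }j\leq s\quad\Longrightarrow\quad R=\Sigma^{-1}(B_K\cap UN).
\end{equation}

Assume the conditions in (2). By Theorem \ref{thm:main}, each $W_j=B_{\fp_j}$ with $j\leq s$ is a localization of a $V$-algebra generated by finitely many fractions with numerators in $B$ and denominators in $B\setminus\fp_j$. Enlarge $C$ to contain all these numerators and denominators. Then $B\subset W_j=C_{\fp_j\cap C}$, so \eqref{eq:criterion} applies to $N=C$. The ring $B_K\cap UC$ is finite over $P$ by Lemma \ref{lem:lattice}. Thus $R$ is essentially of finite type over $V$.

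Now assume only that every $\omega_j/\nu$ with $j\leq s$ is defectless. Fix such a $j$. The tuple $x$ is a standard system for $\omega_j/\nu$, so Lemma \ref{lem:basis} applies to $U\subset W_j$ and gives elements $b_1,\dots,b_l$. Let $e=e(\omega_j|\nu)$, and choose $c_i\in K$ with $\nu(c_i)=e\,\omega_j(b_i)$. Since $b_i^e/c_i\in B_{\fp_j}$, there is $u\in B\setminus\fp_j$ with $(ub_i)^e/c_i\in B$ for all $i$. After replacing each $b_i$ by $ub_i$, we get
\[
b_i\in B_K\qquad\text{and}\qquad w(b_i)=\omega_j(b_i).
\]
Hence $Kb_i\cap W_j=Kb_i\cap B$. As $F^h$ has value group $\Gamma_\nu$, these sets together span $W_j^h$ over $U^h$.

Let $E$ consist of all the elements $b_i$ so obtained for $j=1,\dots,s$, and put $N=C\cdot B(E)$. Apply Lemma \ref{lem:descent} to $U\subset W_j$, the element $\theta_j$ and the module $UN$. After clearing denominators in $P\setminus\fm_\nu P$, we find that every element of $W_j$ is multiplied into $N$ by some element of $C\setminus\fp_j$. So \eqref{eq:criterion} applies to $N$.

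Let $d_1,\dots,d_m$ be nonzero generators of the $P$-module $C$. Then $N\subset B(d_1E\cup\dots\cup d_mE)$. By Proposition \ref{prop:saturation}, $B_K\cap UN\subset B(E')$ for a finite set $E'$. Let $G$ be generated by $E'$, the $x_i$ and the $d_i$. Then $R\langle G\rangle$ contains $C$ and $B(E')$, so
\[
R=\Sigma^{-1}(B_K\cap UN)\subset\Sigma^{-1}R\langle G\rangle\subset R.\qedhere
\]
\end{proof}

The same argument gives a global criterion. When $A$ is finite over a polynomial ring, it can also be extracted from \cite[\S2]{Lyu25}.

\begin{Corollary}
In Theorem \ref{thm:normalization}, $\widetilde A$ is finite over $A$ if and only if, for every generic point $\fp$ of every fiber of $\Spec(\widetilde A)\to\Spec(V)$, the extension of valuation rings $V_{\fp\cap V}\subset\widetilde A_\fp$ is defectless and has $\epsilon=e$.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:normalization} over $V_{\fp\cap V}$, the condition says that each such $\widetilde A_\fp$ is essentially of finite type over $V$. It is therefore necessary. Conversely, finiteness is local on $\Spec(A)$, so it suffices to show that each ring $B[1/h]$ of Lemma \ref{lem:reduction} is of finite type over $V$.

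Since $\Spec(B_U)$ is a union of $r$ chains, $B_U[1/h]$ has finitely many maximal ideals. The corresponding primes $\fp$ of $B$ lie over primes of the form $\fm'P$, so they are generic points of fibers. As in the proof of (2), there is a finite $P$-subalgebra $C\subset B$ containing $h$ with $C_{\fp\cap C}=B_\fp$ for all these $\fp$. Lemmas \ref{lem:patching} and \ref{lem:lattice} show that $B[1/h]=(B_K\cap UC)[1/h]$ is of finite type.
\end{proof}

A valued field is \emph{defectless} if all its finite valued extensions are. Examples are fields of residue characteristic $0$ and trivially valued fields.

\begin{Corollary}
Suppose $(K,\nu)$ is a defectless field. Then every ring $R$ as in Theorem \ref{thm:normalization} is monomially finite over $V$. A valuation ring $W$ dominating $V$ is monomially finite if and only if $L/K$ is finitely generated and $\omega/\nu$ is Abhyankar.
\end{Corollary}

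\begin{proof}
By Kuhlmann's stability theorem \cite[Thm.\ 1.1]{Kuh10}, a finitely generated Abhyankar extension of a defectless field is a defectless field. Apply this to $K(t)$ for a standard system $t$, and use Theorems \ref{thm:normalization} and \ref{thm:monomial}.
\end{proof}

\begin{Example}
Let $\Gamma_\nu=\mathbf Z[1/3]$, let $\kappa_\nu$ have characteristic $0$, and let $\nu(a)=1$. Take $A=V[x,y]/(xy^2-a)$ and $L=K(y)$. The closed fiber of $\widetilde A$ has two generic points $\fp_1,\fp_2$, given by the monomial valuations with $\omega_1(y)=0$ and $\omega_2(y)=1/2$. We have $\epsilon=e=1$ for $\omega_1$, while $\epsilon=1$ and $e=2$ for $\omega_2$. So $\widetilde A_\fq$ is monomially finite for every $\fq$ in the closed fiber, and it is essentially of finite type exactly when $\fq\not\supset\fp_2$.
\end{Example}

\begin{Example}\label{ex:fibers}
Let $\Gamma_\nu=\mathbf Q$. Define $\omega$ on $K(x)$ by $\omega(\sum c_ix^i)=\min_i(\nu(c_i),i)$, with $\mathbf Q\times\mathbf Z$ ordered lexicographically. The two fibers of $W$ over $V$ are $K(x)$ and $\kappa_\nu[x]_{(x)}$, and both are essentially of finite type. The localization of $W$ at the prime $\fm_\nu W$ is $V(x)$, which is defectless over $V$ with $\epsilon=e=1$. Yet $W$ is not essentially of finite type, by Theorem \ref{thm:main}. So the assumption in Theorem \ref{thm:normalization}(2) that $R$ comes from a normalization cannot be replaced by normality and essential finite generation of the fibers.
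\end{Example}

\section{Proof of Theorem \ref{thm:generators}}\label{sec:proof-generators}

We first count the generators of the closed fiber. For fields, the count is that of Becker and Mac Lane \cite{BM40}.

\begin{Lemma}\label{lem:artinian}
Let $D$ be a finite local algebra over a field $k$, with residue field $\ell$. Then $D$ is generated by $m=\max\{1,\dim_\ell(\Omega_{D/k}\otimes_D\ell)\}$ elements, the first of which is a unit.
\end{Lemma}

\begin{proof}
The separable closure of $k$ in $\ell$ lifts uniquely to a subfield $k_s=k(\theta)$ of $D$, where $\theta\neq0$. Choose $z_1,\dots,z_m\in D$ whose differentials generate $\Omega_{D/k}$. Then $D$ is unramified over the local ring $k_s[z_1,\dots,z_m]$. The residue extension is both separable and purely inseparable, so $D=k_s[z_1,\dots,z_m]$ by Nakayama's lemma.

We may add any element of $k_s$ to $z_1$. We do this so that its residue $\ol z_1$ is nonzero and $k(\ol z_1)\supset k_s$. If $k$ is finite, then $\ell=k_s$ and we arrange $\ol z_1=\theta$. If $k$ is infinite, choose a power $q$ of the characteristic exponent with $\ol z_1^{\,q}\in k_s$. Since $k_s=k(\theta^q)$, the element $(\ol z_1+\lambda\theta)^q=\ol z_1^{\,q}+\lambda^q\theta^q$ is nonzero and has $[k_s:k]$ distinct conjugates for all but finitely many $\lambda\in k$. Replace $z_1$ by $z_1+\lambda\theta$ for such a $\lambda$. In both cases Hensel's lemma in $k[z_1]$, with the uniqueness of the lift in $D$, gives $k_s\subset k[z_1]$.
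\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
Put $\mu=\dim_{\kappa_\omega}(\Omega_{W/V}\otimes_W\kappa_\omega)$ and $m=\max\{n+1,\mu\}$. By Theorem \ref{thm:main}, $\trdeg(\kappa_\omega/\kappa_\nu)=n$. At least $\max\{n,\mu\}$ generators are needed. If $n$ generators suffice, their residues are algebraically independent, and $W\cong V(x_1,\dots,x_n)$. So at least $m$ generators are needed.

Choose elements of $\kappa_\omega$ whose differentials form a basis of $\Omega_{\kappa_\omega/\kappa_\nu}$. Then $\kappa_\omega$ is finite separable over the field they generate, so they include a transcendence basis. Lift this basis to $x_1,\dots,x_n\in W$, and put $U=V(x)$. The $dx_i$ are linearly independent in $\Omega_{W/V}\otimes_W\kappa_\omega$, so $\Omega_{W/U}\otimes_W\kappa_\omega$ has dimension $\mu-n$.

By \cite[Thm.\ 1.2]{Dat21}, $W^h$ is finite over $U^h$. Its closed fiber is $D=W/\fm_\nu W$. Lemma \ref{lem:artinian} gives generators $z_1,\dots,z_{m-n}$ of $D$ over $\kappa_\nu(x)$ with $z_1$ a unit. Let $B$ now be the integral closure of $U$ in $L$. The ring $B/\fm_\nu B$ is semi-local of dimension zero, so it is the product of its local rings, one of which is $D$. Choose $b_i\in B$ with image $z_i$ in $D$ and image $0$ in the other factors. By Nakayama's lemma, $N=U[b_1,\dots,b_{m-n}]$ spans $W^h$ over $U^h$. Lemma \ref{lem:descent}, with $b=b_1$, shows that $W$ is a localization of $N$. Hence $W$ is a localization of $V[x_1,\dots,x_n,b_1,\dots,b_{m-n}]$.

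Write $W=Q/I$, where $Q$ is a local ring of $V[T_1,\dots,T_m]$. The ideal $I$ is finitely generated by Lemma \ref{lem:facts}(1). Since $W$ is $V$-flat, $\ol I=I/\fm_\nu I$ is the kernel of $Q/\fm_\nu Q\to D$. The ring $Q/\fm_\nu Q$ is regular of dimension $c=m-n\geq1$, and $D$ is artinian with principal maximal ideal. So there is a regular system of parameters $y_1,\dots,y_c$ with $y_2,\dots,y_c\in\ol I$, and then $\ol I=(y_1^a,y_2,\dots,y_c)$ for some $a\geq1$. Lifts of these elements to $I$ generate $I$ by Nakayama's lemma. They form a regular sequence by repeated use of Lemma \ref{lem:facts}(3).
\end{proof}

\begin{Remark}
Since the maximal ideal of $D$ is principal, $\mu\leq1+\dim_{\kappa_\omega}\Omega_{\kappa_\omega/\kappa_\nu}$. If $\kappa_\omega/\kappa_\nu$ is separable, it follows that $W$ is a local ring of a hypersurface over $V$. If in addition $L/K$ is finite, then $W$ is a localization of $V[b]$ for a single element $b$.
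\end{Remark}

We close by deciding when no localization is needed. Inertial extensions were treated in \cite{KN14}.

\begin{Proposition}\label{prop:finite-type}
An extension of valuation rings $V\subset W$ is of finite type if and only if the following hold:
\begin{enumerate}
\item $L/K$ is finite, $\omega/\nu$ is defectless and $\epsilon(\omega|\nu)=e(\omega|\nu)$;
\item for every valuation ring $W'\neq W$ of $L$ dominating $V$, there is a nonzero $a\in V$ with $WW'\cap K=V[1/a]$.
\end{enumerate}
Condition \textup{(2)} is automatic if $V$ has finite rank.
\end{Proposition}

\begin{proof}
If $W$ is of finite type, then $\kappa_\omega/\kappa_\nu$ is finite. Case (b) of Theorem \ref{thm:main} cannot occur, because a local algebra of finite type over a field is artinian. So (1) holds.

Assume (1) from now on, and let $B$ be the integral closure of $V$ in $L$. We claim that $W$ is of finite type if and only if $W=B[1/s]$ for some $s\in B$. For one direction, take a common denominator of the generators. For the other, $W$ is essentially of finite type by (1), so it is a localization of a finite $V$-subalgebra $C\subset B$ containing $s$. The ring $C[1/s]$ is local because $W=B[1/s]$ is integral over it. Hence $C[1/s]=W$.

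Let $W'$ be as in (2). Its value group is torsion over $\Gamma_\nu$. So intersection with $K$ is a bijection from the overrings of $W'$ in $L$ to the overrings of $V$ in $K$, and it matches the rings $W'[1/s]$ with the rings $V[1/a]$. If $W=B[1/s]$, then $WW'=W'[1/s]$, which gives (2).

Conversely, assume (2), so that $WW'=W'[1/a]$. Since $WW'=(B\setminus\fm_\omega)^{-1}W'$, we have $1/a\in W'[1/s']$ for some $s'\in B\setminus\fm_\omega$. Thus $W\subset W'[1/s']$. Let $s$ be the product of these elements $s'$ over the finitely many $W'$. From $B=W\cap\bigcap_{W'}W'$ we get $B[1/s]=W\cap\bigcap_{W'}W'[1/s]=W$.

Finally, if $V$ has finite rank, every overring of $V$ in $K$ has the form $V[1/a]$.
\end{proof}

\end{document}
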